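\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Frequency truncation approach to unconditional well-posedness]
{Frequency truncation approach to unconditional well-posedness of the modified KdV equation on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Oh, and Yoon proved, by an infinite iteration of normal form reductions, that the modified KdV equation is unconditionally globally well-posed in $H^s(\R)$ for $s>\frac14$. We give a short proof of this theorem, which also covers the endpoint $s=\frac14$. From three classical estimates for the Airy group and H\"older's inequality, we show that every solution in $C([0,T];H^{1/4}(\R))$ belongs to $L^4_xL^\infty_T$. Uniqueness then follows from Gronwall's inequality in $L^2(\R)$. The proof of uniqueness uses no normal form reduction, modified energy, $X^{s,b}$-space, or resonance analysis.
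\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns uniqueness of rough real-valued solutions to the modified KdV equation (mKdV):
\begin{equation}\label{mKdV}
\begin{cases}
\dt u=\dx^3u\pm\dx(u^3)\\
u|_{t=0}=u_0\in H^s(\R),
\end{cases}
\qquad (x,t)\in\R\times\R.
\end{equation}
We also discuss its easier companion, the cubic nonlinear Schr\"odinger equation (NLS) for a complex-valued unknown:
\begin{equation}\label{NLS}
i\dt u=\dx^2u\pm|u|^2u,\qquad u|_{t=0}=u_0\in H^s(\R).
\end{equation}
Both signs are allowed throughout, and solutions are understood in the sense of distributions.

Existence and continuous dependence are classical for both equations. For the cubic NLS they go back to Tsutsumi \cite{Tsu}; see also \cite{CW}. For the mKdV, the local theory is due to Kenig-Ponce-Vega \cite{KPV93}, and it was made global in \cite{CKSTT} for $s>\frac14$ and in \cite{Kis09} for $s=\frac14$. We need these results in the following form.

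\begin{thmA}
Let $s\ge0$ for \eqref{NLS} and $s\ge\frac14$ for \eqref{mKdV}. For each $T>0$, there is a continuous map from $H^s(\R)$ to $C([-T,T];H^s(\R))$ which sends $u_0$ to a solution with initial data $u_0$. For \eqref{NLS}, this solution belongs to $L^6(\R\times[-T,T])$.
\end{thmA}

The works just cited give uniqueness only in auxiliary function spaces, and say nothing about solutions lying outside those spaces. Following Kato \cite{Kato}, one calls the problem \emph{unconditionally} globally well-posed in $H^s(\R)$ if the conclusion of Theorem~A holds and, on every time interval $I\ni0$, there is only one solution in $C(I;H^s(\R))$ with given initial data. Kato proved this for the cubic NLS when $s\ge\frac16$.

The derivative in the nonlinearity makes the mKdV much harder. Molinet-Pilod-Vento \cite{MPV} treated $s>\frac13$ by means of $X^{s,b}$-spaces and a modified energy. Kwon-Oh-Yoon \cite{KOY} reached $s>\frac14$, and recovered Kato's result, by carrying the infinite normal form iteration of \cite{GKO} over to the real line. We prove both of their unconditional well-posedness theorems, and add the endpoint for the mKdV.

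\begin{theorem}\label{THM:NLS}
Unconditional global well-posedness of \eqref{NLS} holds in $H^s(\R)$ for all $s\ge\frac16$.
\end{theorem}

\begin{theorem}\label{THM:mKdV}
Unconditional global well-posedness of \eqref{mKdV} holds in $H^s(\R)$ for all $s\ge\frac14$.
\end{theorem}

Our contribution is the proof of Theorem \ref{THM:mKdV}. To our knowledge, the case $s=\frac14$ is new. Theorem \ref{THM:NLS} follows in a few lines from the standard Strichartz argument, which we include for completeness. As in \cite[Section 4]{KOY}, existence and continuous dependence are taken from Theorem~A, and the task is to prove uniqueness. Theorem~A plays no role in that task.

\subsection{Frequency truncation approach}

The local smoothing estimate shows at once that solutions to \eqref{mKdV} are unique in $C_TH^{1/4}_x\cap L^4_xL^\infty_T$; see Subsection \ref{SUB:mKdV}. The difficulty is to show that an arbitrary solution $u\in C_TH^{1/4}_x$ lies in $L^4_xL^\infty_T$. We cannot approximate $u$ by smooth solutions, since that presupposes uniqueness. Nor can we absorb a norm which is not known to be finite.

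We therefore estimate the truncation $P_{\le K}u$, whose norms are finite. The proof has three steps.

\begin{enumerate}
\item Space-time norms of a function $S(t)V(t)$, where $S(t)=e^{t\dx^3}$, are bounded by the geometric mean of the $L^\infty_tH^{1/4}_x$- and $C^{1/2}_tH^{1/4}_x$-norms of $V$ (Lemma \ref{LEM:transfer}). For $V=S(-t)P_{\le K}u$, the first norm is bounded by hypothesis. Hence the nonlinearity enters only through a \emph{square root}.

\item If $u=\ell+h$ is a splitting into low and high frequencies, then
\[|u^3-\ell^3|\les \ell^2|h|+|h|^3\]
pointwise. Local smoothing handles the first term, and the Strichartz estimate handles the second (Lemma \ref{LEM:tri}). This is the only trilinear estimate in the proof that $u\in L^4_xL^\infty_T$.

\item The frequencies above $K$ leave an error which may a priori grow like a power of $K$. Thanks to the square root, a bound $O(K^\theta)$ on this error implies a bound $O(K^{\theta/2})$. It follows that the error is bounded (Subsection \ref{SUB:remove}).
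\end{enumerate}

\subsection{Remarks \& comments}

Proving that every solution lies in a known uniqueness class is the original strategy of Kato \cite{Kato}. Killip-Ouyang-Vi\c{s}an-Wu \cite[Appendix A]{KOVW} followed it for the complex mKdV in $H^1(\R)$. The pairing of local smoothing with the $L^4_xL^\infty_t$-norm comes from \cite{KPV93}.

Step (1) also has several precursors. In his work on the KdV equation, Zhou \cite{Zhou} interpolated between the assumed bound on a solution and the time regularity supplied by the equation; see also \cite{GOT}. Cutting time into short intervals, and using the assumed Sobolev bound on each of them, is the idea behind the refined Strichartz estimates of Koch-Tzvetkov \cite{KTz} and Kenig-Koenig \cite{KK}, which are used in \cite{MPV}. There the number of intervals is a power of the frequency, whereas here it depends on the norm being estimated. Lemma \ref{LEM:transfer} itself is an elementary version of the embedding of $V^2$ into $U^4$ from \cite{KTa,HHK}, and we claim no novelty for it. What appears to be new is its combination with Steps (2) and (3).

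The normal form method has merits that our argument lacks. It needs no linear dispersive estimates, it constructs solutions, and it works on the torus; see Kishimoto \cite{Kis19} for an abstract version. In another direction, complete integrability extends the solution maps of \eqref{mKdV} and \eqref{NLS} continuously to $H^s(\R)$ for $s>-\frac12$ \cite{HKV}. Ouyang \cite{Ouy} recently proved uniqueness in $C_tL^2_x$ for Green solutions of the defocusing mKdV, which are defined by identities for the resolvent of the Lax operator. These two results concern other notions of solution than Theorem~\ref{THM:mKdV} does.

\medskip

Section \ref{SEC:2} contains the linear estimates. We prove the $L^4_xL^\infty_T$-bound in Section \ref{SEC:3} and deduce the two theorems in Section \ref{SEC:4}.

\medskip
\noindent
{\bf Notations.}
The constants implicit in $\les$ are absolute. A subscript $J$ on a function space restricts time to the interval $J$, and a subscript $T$ restricts it to $[0,T]$. We put $D=|\dx|$.

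The letters $K,M,N$ range over $\{1,2,4,\dots\}$. Fix a smooth even function $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $\lambda\ge1$, let $P_{\le\lambda}$ be the Fourier multiplier with symbol $\chi(\xi/\lambda)$. For $\lambda<1$, we set $P_{\le\lambda}=0$. Let
\[P_{>\lambda}=1-P_{\le\lambda},\qquad P_N=P_{\le N}-P_{\le N/2}.\]
The kernels of $P_{\le\lambda}$ are bounded in $L^1(\R)$, so all these operators are uniformly bounded on $L^p_xL^q_T$ and $L^q_TL^p_x$.

\section{Linear estimates}\label{SEC:2}

\subsection{Estimates for the Airy group}

We use the local smoothing, Strichartz, and maximal function estimates for $S(t)=e^{t\dx^3}$; see \cite{KPV91} and \cite[Section 3]{KPV93}:
\begin{align}
\|\dx S(t)\phi\|_{L^\infty_xL^2_t}&\les\|\phi\|_{L^2},\label{smooth}\\
\|D^{1/4}S(t)\phi\|_{L^4_tL^\infty_x}&\les\|\phi\|_{L^2},\label{str}\\
\|S(t)\phi\|_{L^4_xL^\infty_t}&\les\|D^{1/4}\phi\|_{L^2}.\label{max}
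\end{align}
Let $J$ be an interval and let $F,G\in L^1(\R\times J)$. By pairing with a Schwartz function, we obtain from \eqref{smooth} and \eqref{str} the dual estimates
\begin{align}
\bigg\|\int_JS(-t)\dx F(t)\,dt\bigg\|_{L^2}&\les\|F\|_{L^1_xL^2_J},\label{dual1}\\
\bigg\|\int_JS(-t)\dx P_NG(t)\,dt\bigg\|_{L^2}&\les N^{3/4}\|G\|_{L^{4/3}_JL^1_x}.\label{dual2}
\end{align}

For $0<T\le1$ and a function $f$ on $\R\times[0,T]$, define
\[
\|f\|_X=\max\Big(\|f\|_{L^4_xL^\infty_T},\ \sup_NN^{1/2}\|P_Nf\|_{L^4_TL^\infty_x}\Big).
\]
By \eqref{max} and \eqref{str}, with Bernstein's inequality in place of \eqref{str} when $N=1$, we have
\begin{equation}\label{free}
\|S(t)\phi\|_X\les\|\phi\|_{H^{1/4}}.
\end{equation}
Fatou's lemma, applied along almost everywhere convergent subsequences, shows that
\begin{equation}\label{fatou}
\|f\|_X\le\sup_k\|f_k\|_X\qquad\text{if $f_k\to f$ in $L^2(\R\times[0,T])$.}
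\end{equation}

\subsection{A transference estimate}

The next lemma extends \eqref{free} to data which depend on time.

\begin{lemma}\label{LEM:transfer}
Let $0<T\le1$ and $A,B>0$. Suppose that $V:[0,T]\to H^{1/4}(\R)$ satisfies
\[
\|V(t_1)\|_{H^{1/4}}\le A\qquad\text{and}\qquad\|V(t_2)-V(t_1)\|_{H^{1/4}}\le B|t_2-t_1|^{1/2}
\]
for all $t_1,t_2\in[0,T]$. Then
\[
\|S(t)V(t)\|_X^2\les A^2+T^{1/2}AB.
\]
\end{lemma}

\begin{proof}
First let $W$ be a step function with values $\phi_1,\dots,\phi_m$ on $m$ intervals that partition $[0,T]$. The definition of the $X$-norm gives $\|S(t)W(t)\|_X^4\le\sum_j\|S(t)\phi_j\|_X^4$. Thus, by \eqref{free},
\begin{equation}\label{step}
\|S(t)W(t)\|_X\les m^{1/4}\max_j\|\phi_j\|_{H^{1/4}}.
\end{equation}

Let $n=\lceil TB^2/A^2\rceil$. For $k\ge0$, divide $[0,T]$ into $2^kn$ equal intervals, and let $V_k$ be the step function which agrees with $V$ at their left endpoints. Then $V_k\to V$ uniformly in $H^{1/4}$. Moreover, $V_{k+1}-V_k$ has $2^{k+1}n$ steps, each of norm at most $BT^{1/2}(2^kn)^{-1/2}$. Hence \eqref{fatou} and \eqref{step} give
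\[
\|S(t)V(t)\|_X\les n^{1/4}A+\sum_{k=0}^\infty(2^kn)^{-1/4}T^{1/2}B\les A+T^{1/4}(AB)^{1/2}.\qedhere
\]
\end{proof}

\section{Space-time bound for arbitrary solutions}\label{SEC:3}

The aim of this section is the following proposition.

\begin{proposition}\label{PROP:main}
There is an absolute constant $c\in(0,1]$ with the following property. Let $R\ge1$ and $0<T\le cR^{-4}$. If $u\in C([0,T];H^{1/4}(\R))$ solves \eqref{mKdV} and $\|u\|_{L^\infty_TH^{1/4}_x}\le R$, then $\|u\|_X\les R$.
\end{proposition}

We fix such $u$, $R$, and $T$ for the rest of the section; the constant $c$ is chosen in Subsection~\ref{SUB:remove}. Since $H^{1/6}(\R)\subset L^3(\R)$, we have $u^3\in C_TL^1_x\subset C_TH^{-1}_x$. The interaction representation $v(t)=S(-t)u(t)$ therefore satisfies
\begin{equation}\label{duhamel}
v(t_2)-v(t_1)=\pm\int_{t_1}^{t_2}S(-t)\dx(u^3)(t)\,dt
\end{equation}
in $H^{-2}(\R)$. In particular, for each $K$, the function $P_{\le K}v$ is Lipschitz in time with values in $H^{1/4}(\R)$. By Lemma \ref{LEM:transfer}, it follows that
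\begin{equation}\label{finite}
x_K:=\|P_{\le K}u\|_X<\infty.
\end{equation}
We will bound $x_K$ uniformly in $K$.

\subsection{Trilinear estimate}

\begin{lemma}\label{LEM:tri}
For every $K$ and every interval $J=[t_1,t_2]\subset[0,T]$, we have
\[
\|P_{\le K}(v(t_2)-v(t_1))\|_{H^{1/4}}\les|J|^{1/2}\Big(R^3+Rx_K^2+K\|P_{>K}u\|_{L^{12}_TL^3_x}^3\Big).
\]
\end{lemma}

\begin{proof}
Write $u=\ell_N+h_N$, where $\ell_N=P_{\le N/16}u$. The Fourier transform of $h_N(t)$ vanishes at $\xi$ unless $N\le16(1+|\xi|)$. By Plancherel's identity, this gives
\begin{equation}\label{hsum}
\sum_NN^{1/2}\|h_N(t)\|_{L^2}^2\les R^2\qquad\text{for all }t\in[0,T].
\end{equation}

Fix $N\le K$. We have $P_N(\ell_N^3)=0$. Indeed, $\ell_N=0$ if $N<16$, and otherwise $\ell_N^3$ has frequencies in $\{|\xi|\le\frac38N\}$. We split $u^3-\ell_N^3=F+G$, where
\[
F=\ind_{\{|h_N|\le|\ell_N|\}}(u^3-\ell_N^3),\qquad G=\ind_{\{|h_N|>|\ell_N|\}}(u^3-\ell_N^3).
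\]
Then $|F|\le7\ell_N^2|h_N|$ and $|G|\le7|h_N|^3$. From \eqref{duhamel}, \eqref{dual1}, and \eqref{dual2}, we obtain
\begin{equation}\label{T1}
\|P_N(v(t_2)-v(t_1))\|_{L^2}\les\|\ell_N^2h_N\|_{L^1_xL^2_J}+N^{3/4}\|h_N^3\|_{L^{4/3}_JL^1_x}.
\end{equation}

For the first term, we use $\ell_N=P_{\le N/16}P_{\le K}u$ and H\"older's inequality:
\begin{equation}\label{T2}
\|\ell_N^2h_N\|_{L^1_xL^2_J}\le\|\ell_N\|_{L^4_xL^\infty_T}^2\|h_N\|_{L^2_JL^2_x}\les x_K^2\|h_N\|_{L^2_JL^2_x}.
\end{equation}
For the second term, we write $h_N=g+P_{>K}u$, so that $|h_N|^3\les|g|^3+|P_{>K}u|^3$. Here
\[
g=P_{\le K}h_N=\sum_{M>N/16}P_MP_{\le K}u.
\]
The first formula for $g$ and \eqref{hsum} give $\|g(t)\|_{L^2}\le\|h_N(t)\|_{L^2}\les N^{-1/4}R$. The second gives $\|g\|_{L^4_TL^\infty_x}\les N^{-1/2}x_K$. By H\"older's inequality,
\begin{equation}\label{T3}
\begin{split}
\|g^3\|_{L^{4/3}_JL^1_x}&\le\|g\|_{L^4_TL^\infty_x}\|g\|_{L^\infty_TL^2_x}\|g\|_{L^2_JL^2_x}\les N^{-3/4}Rx_K\|h_N\|_{L^2_JL^2_x},\\
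\|(P_{>K}u)^3\|_{L^{4/3}_JL^1_x}&\le|J|^{1/2}\|P_{>K}u\|_{L^{12}_TL^3_x}^3.
\end{split}
\end{equation}

Inserting \eqref{T2} and \eqref{T3} into \eqref{T1}, and using $Rx_K\le R^2+x_K^2$, we arrive at
\[
N^{1/4}\|P_N(v(t_2)-v(t_1))\|_{L^2}\les(R^2+x_K^2)N^{1/4}\|h_N\|_{L^2_JL^2_x}+N|J|^{1/2}\|P_{>K}u\|_{L^{12}_TL^3_x}^3.
\]
The lemma follows by taking the $\ell^2$-norm over dyadic $N\le K$ and using \eqref{hsum}, integrated over~$J$.
\end{proof}

\subsection{Removing the truncation}\label{SUB:remove}

\begin{proof}[Proof of Proposition \ref{PROP:main}]
We measure the frequencies above $K$ by
\[
a_K=1+R^{-1}K^{1/3}\|P_{>K}u\|_{L^{12}_TL^3_x}.
\]
Sobolev's inequality gives $\|P_{>K}u(t)\|_{L^3}\les\|P_{>K}u(t)\|_{H^{1/6}}\les K^{-1/12}R$, and so
\begin{equation}\label{crude}
a_K\les K^{1/4}.
\end{equation}

By Lemma \ref{LEM:tri}, we may apply Lemma \ref{LEM:transfer} to $V=P_{\le K}v$ with $A=R$ and $B\les Rx_K^2+R^3a_K^3$. This yields
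\[
x_K^2\les R^2+T^{1/2}R^2\big(x_K^2+R^2a_K^3\big).
\]
Recall that $T^{1/2}R^2\le c^{1/2}$, and that $x_K$ is finite by \eqref{finite}. We fix $c$ so small that the term containing $x_K^2$ can be absorbed into the left-hand side. Then
\begin{equation}\label{xa}
x_K\les R\,a_K^{3/2}\qquad\text{for all }K.
\end{equation}

In turn, \eqref{xa} controls $a_K$. Since $P_Mu=P_MP_{\le2M}u$, H\"older's inequality gives
\begin{align*}
\|P_Mu\|_{L^{12}_TL^3_x}&\le\|P_Mu\|_{L^\infty_TL^2_x}^{2/3}\|P_Mu\|_{L^4_TL^\infty_x}^{1/3}\\
&\les(M^{-1/4}R)^{2/3}(M^{-1/2}x_{2M})^{1/3}\les M^{-1/3}R\,a_{2M}^{1/2}.
\end{align*}
Summing over $M>K$ and recalling that $a_{2M}\ge1$, we obtain
\begin{equation}\label{rec}
a_K\les\sum_{M>K}\Big(\frac KM\Big)^{1/3}a_{2M}^{1/2}.
\end{equation}

For $0<\theta\le\frac14$, set $Q(\theta)=\sup_KK^{-\theta}a_K$. We insert $a_{2M}\le Q(\theta)(2M)^\theta$ into \eqref{rec}. As $\frac\theta2\le\frac18<\frac13$, the resulting geometric series converges uniformly in $\theta$. Hence
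\[
Q(\theta/2)\le C\,Q(\theta)^{1/2}
\]
with an absolute constant $C$. By \eqref{crude}, we may enlarge $C$ so that $Q(\frac14)\le C^2$. Induction then gives $Q(2^{-j})\le C^2$ for all $j\ge2$. Letting $j\to\infty$ with $K$ fixed, we find that $a_K\le C^2$.

It now follows from \eqref{xa} that $\|P_{\le K}u\|_X\les R$ for all $K$, and \eqref{fatou} gives $\|u\|_X\les R$.
\end{proof}

\section{Unconditional well-posedness}\label{SEC:4}

By Theorem~A, only uniqueness remains to be shown. It suffices to treat the lowest regularity in each theorem and, by time reversibility, an interval $[0,T]$ of arbitrary finite length. In both subsections, $u_1$ and $u_2$ are solutions with the same initial data $u_0$, and $w=u_1-u_2$.

\subsection{Unconditional well-posedness for the cubic NLS}

Let $u_1,u_2\in C([0,T];H^{1/6}(\R))$ solve \eqref{NLS}. We use the dispersive and Strichartz estimates
\[
\|e^{-it\dx^2}\phi\|_{L^\infty}\les|t|^{-1/2}\|\phi\|_{L^1},\qquad\|e^{-it\dx^2}\phi\|_{L^4_tL^\infty_x}\les\|\phi\|_{L^2}.
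\]
Together with the Duhamel formula and the embedding $H^{1/6}(\R)\subset L^3(\R)$, they give
\[
\|u_j\|_{L^4_TL^\infty_x}\les\|u_0\|_{L^2}+T^{3/4}\|u_j\|_{L^\infty_TL^3_x}^3<\infty,\qquad j=1,2.
\]
The Duhamel formula also gives
\[
\|w(t)\|_{L^2}\les\int_0^t\big(\|u_1(t')\|_{L^\infty}^2+\|u_2(t')\|_{L^\infty}^2\big)\|w(t')\|_{L^2}\,dt'.
\]
Hence $w=0$ by Gronwall's inequality, which proves Theorem \ref{THM:NLS}. \qed

\subsection{Unconditional well-posedness for the mKdV}\label{SUB:mKdV}

Let $u_1,u_2\in C([0,T];H^{1/4}(\R))$ solve \eqref{mKdV}. Choose $R\ge1$ which bounds both in $L^\infty_TH^{1/4}_x$, and divide $[0,T]$ into finitely many intervals of length at most $cR^{-4}$. Proposition \ref{PROP:main} applies on each of them after a time translation, so $u_1,u_2\in L^4_xL^\infty_T$.

Since $|u_1^3-u_2^3|\les(u_1^2+u_2^2)|w|$, it follows from \eqref{duhamel}, \eqref{dual1}, and H\"older's inequality that
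\[
\|w(t)\|_{L^2}^2\les\|u_1^3-u_2^3\|_{L^1_xL^2_{[0,t]}}^2\les\Big(\|u_1\|_{L^4_xL^\infty_T}^4+\|u_2\|_{L^4_xL^\infty_T}^4\Big)\int_0^t\|w(t')\|_{L^2}^2\,dt'
\]
for $0\le t\le T$. Gronwall's inequality gives $w=0$, which proves Theorem \ref{THM:mKdV}. \qed

\begin{remark}
The paper \cite{KOY} also states two results on weak solutions (Theorems 1.5 and 1.6 there), whose interest lies in the method of construction. The statements themselves can be read off as follows. A \emph{sensible weak solution} is the common limit of the smooth solutions along all Schwartz approximations of $u_0$. The solutions in Theorem~A have this property by continuity of the solution map.

For a \emph{weak solution in the extended sense} to \eqref{NLS}, it suffices to check that $\Pi_nu\to u$ in $L^6_TL^6_x$ whenever $\Pi_n$ are Fourier multipliers whose symbols are uniformly bounded and tend pointwise to $1$. The solution in Theorem~A has $|u|^2u\in L^1_TL^2_x$. Thus the $L^6_{t,x}$-Strichartz estimate and dominated convergence give
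\[
\|(1-\Pi_n)u\|_{L^6_TL^6_x}\les\|(1-\Pi_n)u_0\|_{L^2}+\|(1-\Pi_n)(|u|^2u)\|_{L^1_TL^2_x}\longrightarrow0.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{CW} T.~Cazenave, F.~Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{GOT} D.~Greco, T.~Oh, K.~Tsugawa, \emph{Unconditional well-posedness of the stochastic Korteweg-de Vries equation on the real line}, arXiv:2607.07624.

\bibitem{GKO} Z.~Guo, S.~Kwon, T.~Oh, \emph{Poincar\'e-Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. 322 (2013), 19--48.

\bibitem{HHK} M.~Hadac, S.~Herr, H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

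\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, M.~Vi\c{s}an, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024), e6.

\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations. II. $H^s$-solutions and unconditional well-posedness}, J. Anal. Math. 67 (1995), 281--306.

\bibitem{KK} C.~Kenig, K.~Koenig, \emph{On the local well-posedness of the Benjamin-Ono and modified Benjamin-Ono equations}, Math. Res. Lett. 10 (2003), 879--895.

\bibitem{KPV91} C.~Kenig, G.~Ponce, L.~Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KPV93} C.~Kenig, G.~Ponce, L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KOVW} R.~Killip, Z.~Ouyang, M.~Vi\c{s}an, L.~Wu, \emph{The modified Korteweg--de Vries limit of the Ablowitz--Ladik system}, arXiv:2404.02366.

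\bibitem{Kis09} N.~Kishimoto, \emph{Well-posedness of the Cauchy problem for the Korteweg-de Vries equation at the critical regularity}, Differential Integral Equations 22 (2009), 447--464.

\bibitem{Kis19} N.~Kishimoto, \emph{Unconditional uniqueness of solutions for nonlinear dispersive equations}, arXiv:1911.04349.

\bibitem{KTa} H.~Koch, D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{KTz} H.~Koch, N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, no.~26, 1449--1464.

\bibitem{KOY} S.~Kwon, T.~Oh, H.~Yoon, \emph{Normal form approach to unconditional well-posedness of nonlinear dispersive PDEs on the real line}, Ann. Fac. Sci. Toulouse Math. 29 (2020), 649--720; arXiv:1805.08410.

\bibitem{MPV} L.~Molinet, D.~Pilod, S.~Vento, \emph{Unconditional uniqueness for the modified Korteweg-de Vries equation on the line}, Rev. Mat. Iberoam. 34 (2018), 1563--1608.

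\bibitem{Ouy} Z.~Ouyang, \emph{Unconditional uniqueness of KdV and mKdV Green solutions at low regularity}, arXiv:2611.09885.

\bibitem{Tsu} Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{Zhou} Y.~Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Int. Math. Res. Not. 1997, no.~6, 271--283.

\end{thebibliography}

\end{document}
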